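# The annihilator ideal of the Witt ring of an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every field of characteristic different from 2, we determine the ideal of integer polynomials that vanish on all even-dimensional torsion forms, and the ideal of those that vanish on the whole Witt ring. This removes the hypotheses from a theorem of De Wannemacker and solves the problem he left open. We then classify the ideals that occur. Fields of level 2^(r−1) give exponentially many ideals in r, and the earlier theorem describes one of them. We also find, up to a constant factor, the least degree of a polynomial annihilating all forms of bounded dimension in a power of the fundamental ideal.

## 1. Introduction

All fields have characteristic different from 2. Let $W=W(F)$ be the Witt ring of $F$, let $I$ be its fundamental ideal, and let $T$ be the torsion subgroup of $I$. Put

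$$A_t(F)=\{f\in\mathbb Z[X]: f(x)=0\text{ for all }x\in T\},$$
$$A(F)=\{f\in\mathbb Z[X]: f(x)=0\text{ for all }x\in W\}.$$

If $F$ is real then $A(F)=0$. If $F$ is nonreal then $T=I$. We write $v$ for the 2-adic valuation and $a_+=\max(a,0)$. By convention $2^\infty=0$, and the zeroth power of an ideal is $W$.

### Previous results

Lewis [Le] showed that $(X-N)(X-N+2)\cdots(X+N)$ annihilates every form of dimension $N$. Ongenae and Van Geel [OVG] conjectured generators for $A(F)$ under a non-vanishing condition, and proved their conjecture for level at most 16. De Wannemacker proved it in general, in the following form.

For $r\ge1$, define $k$ by $v((2k-2)!)<r\le v((2k)!)$, and put

$$D_r=\big(2^rX,\ \ 2^{\,r-v((2i)!)}X^{2i}\ (1\le i<k),\ \ X^{2k}\big).$$

**Theorem (De Wannemacker [DW]).** *If $2^r$ kills the torsion of $W$ and $2^{r-1}T^{2k-1}\neq0$, then $A_t(F)\cap X\mathbb Z[X]=D_r$.*

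His paper ends by noting that generators are not known in general when this condition fails. Rühl later found annihilating polynomials of low degree for excellent forms [R1]. He also determined the annihilating ideals of individual forms over local and global fields [R2]. To my knowledge, the problem for arbitrary fields has remained open.

### New results

For $n\geq 0$ put

$$T^{[n]}=T^{\lceil n/2\rceil}I^{\lfloor n/2\rfloor}.$$

For nonreal fields this is $I^n$. Let $e_n$ be the least integer $e\ge0$ with $2^eT^{[n]}=0$, or $\infty$ if there is none. We call $(e_n)_{n\ge0}$ the *profile* of $F$. Put

$$\mu_n=(e_n-v(n!))_+,\qquad q_n=\prod_{j=0}^{n-1}(X-2j).$$

**Theorem A.** *For every field $F$,*

$$A_t(F)=\bigoplus_{n\ge0}\mathbb Z\cdot 2^{\mu_n}q_n .$$

*The polynomials $2^{\mu_n}q_n$ with $\mu_n<\mu_{n-1}$, where $\mu_{-1}=\infty$, generate this ideal, and no smaller set does. If $F$ is nonreal, then*

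$$A(F)=\bigoplus_{j\ge0}\mathbb Z\cdot 2^{\mu_{\lfloor j/2\rfloor}}\,X(X-1)\cdots(X-j+1).$$

It follows that De Wannemacker's conclusion holds exactly when $2^{r-1}T^kI^{k-1}\ne0$ (Corollary 4.1). For real fields this condition is strictly weaker than his. In fact the exponents of the powers of $T$ do not determine $A_t(F)$ (Examples 4.4 and 5.1).

**Theorem B.** *A sequence $(e_n)_{n\ge 0}$ in $\{0,1,2,\dots,\infty\}$ is the profile of a field if and only if it has one of the following types:*

- *(a) $1\le e_0<\infty$, and $e_n-e_{n+1}\in\{0,1\}$ for all $n\ge0$ (nonreal fields);*
- *(b) $e_0=\infty$, $e_1<\infty$, and $e_n-e_{n+1}\in\{0,1\}$ for all $n\ge1$ (real fields of finite height);*
- *(c) $e_n=\infty$ for all $n$ (real fields of infinite height).*

*For types (a) and (b), the field can be chosen so that $A_t(F)$ is the annihilating ideal of a single form.*

*The number of distinct ideals $A(F)$ for fields of level $2^{r-1}$ is*

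$$C(r)=1+\sum_{n\ge1}\ \sum_{0\le i\le r-1-v(n!)}\binom{n-1}{i}=\Big(\frac{1+\sqrt5}{2}\Big)^{r+O(\log r)}.$$

For levels $1,2,4,8,16,32$ there are $2,4,7,10,19,39$ ideals respectively.

Theorem A comes from a more general criterion. It allows coefficients in $W$, and it applies for example to $I^m$, to $TI^{m-1}$, and to the multiples of a Pfister form.

**Theorem C.** *Let $m\ge1$, and let $J\subseteq W$ be an ideal generated by $m$-fold Pfister forms. Put*

$$J^{[n]}=J^{\lceil n/2\rceil}\,(J+2^{m-1}I)^{\lfloor n/2\rfloor},\qquad q_{m,n}=\prod_{j=0}^{n-1}(X-2^mj).$$

*Then $f=\sum_n c_nq_{m,n}\in W[X]$ vanishes on $J$ if and only if $n!\,c_nJ^{[n]}=0$ for all $n\geq 0$.*

This criterion also gives all polynomial identities, in any number of variables, of the Witt ring of a nonreal field (Corollary 4.2). Our last result is independent of the field.

**Theorem D.** *Let $m,N\ge1$ and $y=N/2^m$. Let $d=2k+1$ be an odd integer with $d\ge 3.82\,y$. Then*

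$$X\prod_{j=1}^{k}(X^2-4^mj^2)$$

*annihilates every form of dimension at most $N$ in $I^m(F)$, over every field $F$. The least degree $\delta$ of a monic integer polynomial with this property satisfies*

$$2\lfloor y\rfloor+1\le\delta<3.82\,y+2 .$$

Lewis's polynomial has degree $N+1$, so the gain is a factor of order $2^m$, and this order is optimal. We do not determine $\delta$ exactly.

### Origin of the methods

Falling factorial bases for ideals of vanishing polynomials go back to Kempner [Ke]. Evaluation on sums of Pfister forms is the method of [DW]. The final remark there observes that $q_n(I)\subseteq 2^{v(n!)}I^n$. This gives one inclusion of Theorem A for nonreal fields, and is used there to indicate that the non-vanishing condition is necessary for such fields. The polynomials $q_{m,n}$ appear in [LD].

Section 5 uses Merkurjev's towers of function fields, as do [Ho] and an example sketched in [DW]. The operations in Section 6 are those of Garrel [Ga]. They are related to the divided powers of Marshall and Rost (see [To]).

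## 2. Standard facts

Write $\langle\!\langle a\rangle\!\rangle=\langle1,-a\rangle$ and $\langle\!\langle a_1,\dots,a_m\rangle\!\rangle=\prod_i\langle\!\langle a_i\rangle\!\rangle$. The following facts can be found in [Lam].

**(F1)** The additive order of an element of $W$ is a power of 2 or is infinite. The level of a nonreal field has the form $2^{r-1}$, and then $1\in W$ has order $2^r$. Every power of 2 is the level of a field of characteristic 0.

**(F2)** The ideal $T$ is generated by the forms $\langle\!\langle w\rangle\!\rangle$ with $w$ a nonzero sum of squares.

**(F3)** An $m$-fold Pfister form $\pi$ satisfies $\pi^2=2^m\pi$, and is either anisotropic or hyperbolic.

**(F4)** Anisotropic forms stay anisotropic over purely transcendental extensions. If $\rho$ is anisotropic over $E$, then $\rho\otimes\langle\!\langle t\rangle\!\rangle$ is anisotropic over $E(t)$. The ring $W(E((t)))$ is a free $W(E)$-module with basis $1,\langle\!\langle t\rangle\!\rangle$.

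**(F5)** Let $\theta$ be an anisotropic Pfister form over $E$ with $\dim\theta\ge2$. It becomes hyperbolic over the function field $E(\theta)$ of its projective quadric. Let $M/E$ be any field extension.

- If $\theta_M$ is isotropic, then $E(\theta)$ embeds over $E$ in a purely transcendental extension of $M$ (in $M$ itself if $\dim\theta=2$).
- If $\theta_M$ is anisotropic, then $E(\theta)\subseteq M(\theta)$. By the Cassels–Pfister subform theorem, every anisotropic Pfister form over $M$ of dimension less than $\dim\theta$ stays anisotropic over $M(\theta)$.

**(F6)** (Arason–Pfister.) A form in $I^n$ of dimension less than $2^n$ is hyperbolic.

**(F7)** (Witt.) Two isometric diagonal forms are connected by a chain of steps, each replacing a binary diagonal subform by an isometric one.

## 3. Proof of Theorem C

For a nonzero integer $h$, define an operator on $\mathbb Z[X]$ by

$$\partial_hf=\frac{f(X+h)-f(X)}{h}.$$

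For any commutative ring $R$, extend it $R$-linearly to $R[X]$. These operators commute with each other. Direct calculation gives

$$\partial_{2h}=\partial_h\big(1+\tfrac h2\partial_h\big)\quad(h\text{ even}),\qquad \partial_{2^m}\,q_{m,n}=n\,q_{m,n-1}.\tag{1}$$

In particular, if $f=\sum c_nq_{m,n}$ then $(\partial_{2^m}^nf)(0)=n!\,c_n$.

Suppose $p\in R$ satisfies $p^2=hp$. Then $p^i=h^{i-1}p$ for $i\ge1$, so the binomial theorem gives

$$f(x+p)=f(x)+p\,(\partial_hf)(x).$$

By induction, if $p_i^2=h_ip_i$ for $1\le i\le l$, then

$$f(p_1+\dots+p_l)=\sum_{S\subseteq\{1,\dots,l\}}\Big(\prod_{i\in S}p_i\Big)\Big(\big(\textstyle\prod_{i\in S}\partial_{h_i}\big)f\Big)(0).\tag{2}$$

For $m$-fold Pfister forms $\pi_i$ and $f=\sum c_nq_{m,n}$, this reads

$$f(\pi_1+\dots+\pi_l)=\sum_{S\subseteq\{1,\dots,l\}}|S|!\,c_{|S|}\prod_{i\in S}\pi_i.\tag{3}$$

**Lemma 3.1.** *Let $(p_i)$ be a family in $R$ with $p_i^2=h_ip_i$, where the $h_i$ are nonzero integers. A polynomial $f\in R[X]$ vanishes on the additive group generated by the $p_i$ if and only if*

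$$p_{i_1}\cdots p_{i_l}\,(\partial_{h_{i_1}}\cdots\partial_{h_{i_l}}f)(0)=0$$

*for all $l\ge0$ and all indices $i_1,\dots,i_l$, with repetitions allowed.*

*Proof.* By (2) and induction on $l$, the conditions hold if and only if $f$ vanishes on the additive monoid generated by the $p_i$.

Suppose it does, and let $x,z$ lie in this monoid. The function $s\mapsto f(x+sz)$ on $\mathbb Z$ vanishes for $s\ge0$, and its finite differences of sufficiently high order vanish identically. Hence it also vanishes at $s=-1$. Thus $f(x-z)=0$. ∎

*Proof of Theorem C.* Let $\Pi$ be a set of $m$-fold Pfister forms generating $J$. The group $W$ is generated by $1$ and the forms $\langle\!\langle a\rangle\!\rangle$. So the additive group of $J$ is generated by the forms $\pi$ and $\langle\!\langle a\rangle\!\rangle\pi$, with $\pi\in\Pi$ and $a\in F^\times$. Lemma 3.1 applies, with $h=2^m$ for generators of the first kind and $h=2^{m+1}$ for those of the second.

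Put $\partial=\partial_{2^m}$, $\eta=2^{m-1}$ and $b_n=(\partial^nf)(0)=n!\,c_n$. Consider products of $l$ generators, exactly $j$ of which are of the second kind. These products generate the ideal $J^lI^j$. By (1), the corresponding operator is $\partial^l(1+\eta\partial)^j$. So $f$ vanishes on $J$ if and only if

$$\Big(\sum_{i=0}^j\binom ji\eta^i\,b_{l+i}\Big)J^lI^j=0\qquad\text{for all }0\le j\le l.\tag{4}$$

We claim that this system is equivalent to

$$\eta^j\,b_{l+j}\,J^lI^j=0\qquad\text{for all }0\le j\le l.\tag{5}$$

Fix $l$ and use induction on $j$. Suppose (5) holds for all pairs $(l,i)$ with $i<j$. Since $I^j\subseteq I^i$, every term with $i<j$ in (4) kills $J^lI^j$. Hence (4) and (5) are equivalent for the pair $(l,j)$. This proves the claim.

Finally, group the conditions (5) according to $n=l+j$. They say that $b_n$ kills

$$\sum_{j=0}^{\lfloor n/2\rfloor}J^{n-j}(\eta I)^j=J^{\lceil n/2\rceil}(J+\eta I)^{\lfloor n/2\rfloor}=J^{[n]}.\qquad∎$$

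## 4. Proof of Theorem A, and consequences

*Proof of Theorem A.* By (F2), Theorem C applies to $J=T$ with $m=1$. The two definitions of $T^{[n]}$ agree because $T+I=I$. By (F1), an integer $c_n$ satisfies $n!\,c_nT^{[n]}=0$ if and only if $2^{e_n}\mid n!\,c_n$, that is, $2^{\mu_n}\mid c_n$. The $q_n$ form a $\mathbb Z$-basis of $\mathbb Z[X]$, so the formula for $\mathfrak a=A_t(F)$ follows.

The sequence $(\mu_n)$ is non-increasing. For $\mu_n<\infty$ put $g_n=2^{\mu_n}q_n$. Then

$$(X-2n)\,g_n=2^{\mu_n-\mu_{n+1}}g_{n+1}.$$

Hence the $g_n$ with $\mu_n<\mu_{n-1}$ generate $\mathfrak a$. The same relation shows that they form an $\mathbb F_2$-basis of $\mathfrak a/(2,X)\mathfrak a$. So no smaller set generates $\mathfrak a$.

Now let $F$ be nonreal. All $\mu_n$ are finite, and $\mu_n=0$ for large $n$. Put $\sigma=\sum\mu_n$, so that $\mathfrak a$ has index $2^\sigma$ in $\mathbb Z[X]$. Since $W=I\cup(1+I)$, we have

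$$A(F)=\mathfrak a\cap\mathfrak a',\qquad \mathfrak a'=\{f(X-1):f\in\mathfrak a\}.$$

The ideal $\mathfrak a$ contains a power of 2 and some $q_n$, and $q_n\equiv X^n \pmod 2$. So $\mathfrak a$ contains a power of $X$, and $\mathfrak a'$ contains a power of $X-1$. The two ideals are therefore comaximal, and $A(F)$ has index $2^{2\sigma}$.

The proposed direct sum is contained in $A(F)$, because

$$X(X-1)\cdots(X-2n+1)=q_n(X)\,q_n(X-1).$$

It also has index $2^{2\sigma}$, so it equals $A(F)$. ∎

**Corollary 4.1.** *Let $r\ge1$, let $k$ and $D_r$ be as in the introduction, and suppose $2^rT=0$. Then*

$$A_t(F)\cap X\mathbb Z[X]=D_r\iff 2^{r-1}T^kI^{k-1}\ne0.$$

*Proof.* Since $v((2i+1)!)=v((2i)!)$, we have

$$D_r=\bigoplus_{j\ge1}\mathbb Z\cdot2^{(r-v(j!))_+}X^j.$$

Applying $\partial_2^n$ to $\exp(Xz)$ and setting $X=0$ gives

$$\sum_j(\partial_2^nX^j)(0)\frac{z^j}{j!}=\Big(\frac{\exp(2z)-1}{2}\Big)^n .$$

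The right side has 2-integral coefficients, because $v(i!)\le i-1$ for $i\ge1$. Thus, if $j\geq1$ and $X^j=\sum c_nq_n$, then $c_0=0$ and $v(n!\,c_n)\ge v(j!)$. As $e_n\le r$ for $n\ge1$, Theorem A gives $D_r\subseteq A_t(F)$.

Now compare indices in $X\mathbb Z[X]$. Equality holds if and only if $\mu_n=(r-v(n!))_+$ for all $n\ge1$. This means $e_n=r$ for $1\le n\le 2k-1$, which is equivalent to $e_{2k-1}=r$. ∎

Since $T^{2k-1}\subseteq T^kI^{k-1}$, this contains De Wannemacker's theorem.

**Corollary 4.2 (all identities).** *Let $F$ be nonreal and $f\in\mathbb Z[X_1,\dots,X_s]$. For $\varepsilon\in\{0,1\}^s$ write*

$$f(X+\varepsilon)=\sum_\alpha c_{\varepsilon,\alpha}\,q_{\alpha_1}(X_1)\cdots q_{\alpha_s}(X_s).$$

*Then $f$ vanishes identically on $W$ if and only if $2^{e_{|\alpha|}}$ divides $\alpha_1!\cdots\alpha_s!\,c_{\varepsilon,\alpha}$ for all $\varepsilon$ and $\alpha$.*

*The Witt rings of two nonreal fields satisfy the same polynomial identities if and only if the fields have the same profile.*

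*Proof.* Consider a polynomial $g=\sum_nq_n(X_1)\,g_n(X_2,\dots,X_s)$ with coefficients in $W$. By Theorem C, it vanishes on $I\times\dots\times I$ if and only if $n!\,z\,g_n$ does, for all $n$ and all $z\in I^n$. By induction on $s$, this means that its coefficients satisfy $\alpha_1!\cdots\alpha_s!\,c_\alpha I^{|\alpha|}=0$. Apply this to each $f(X+\varepsilon)$. The first assertion follows, so the profile determines the identities.

Conversely, $x^2-x\in I$ for all $x\in W$. For $x\in I$ the element $x-1$ is a unit, because $x$ is nilpotent. Therefore $2^e\prod_{i=1}^n(X_i^2-X_i)$ is an identity if and only if $e\ge e_n$. ∎

**Corollary 4.3 (fixed dimension).** *Let $F$ be nonreal. The ideal of integer polynomials annihilating all $N$-dimensional forms over $F$ is generated by Lewis's polynomial $\pm q_{N+1}(N-X)$ and the polynomials $2^{\mu_n}q_n(N-X)$ for $0\le n\le N$.*

*Proof.* We have $\langle a_1,\dots,a_N\rangle=N-\sum_i\langle\!\langle a_i\rangle\!\rangle$ and $\langle\!\langle1\rangle\!\rangle=0$. So $f$ annihilates these forms if and only if $f(N-X)=\sum c_nq_n$ vanishes on all sums of at most $N$ one-fold Pfister forms. By (3) and induction on the number of summands, this means $n!\,c_nI^n=0$ for $n\le N$. ∎

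**Example 4.4.** The ideal $I^3(\mathbb Q)$ is torsion-free, and $\langle\!\langle3\rangle\!\rangle$ has order 4. So over $\mathbb Q$ the ideals $T,T^2,T^3$ have exponents $4,2,1$, and $e_1=2$, $e_2=1$.

By (F4), the powers of $T$ have the same exponents over $\mathbb Q((t))$. But $\langle\!\langle3,t\rangle\!\rangle\in TI$ has order 4, so this field has $e_1=e_2=2$ and $e_3=1$. Theorem A gives

$$A_t(\mathbb Q)=(4X,\ X^2-2X),\qquad A_t\big(\mathbb Q((t))\big)=(4X,\ 2X^2,\ X^3).$$

## 5. Proof of Theorem B

### Necessity

The ideal $T^{[n+1]}$ equals $T^{[n]}T$ or $T^{[n]}I$, so $e_{n+1}\le e_n$. By (F2) and (F3) we have $2T\subseteq T^2$. Hence, for $n\ge1$,

$$2T^{[n]}\subseteq T^{[n]}T\subseteq T^{[n+1]},$$

which gives $e_n\le e_{n+1}+1$. If $F$ is nonreal, this also holds for $n=0$ because $2\in T$, and $1\le e_0<\infty$. If $F$ is real then $e_0=\infty$. So the profile has one of the three types.

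### Construction of the field

Type (c) is realized by $\mathbb R(x_1,x_2,\dots)$. Indeed, $2^e\langle\!\langle w\rangle\!\rangle=0$ forces $w$ to be a sum of $2^e$ squares. By Cassels' theorem, $x_1^2+\dots+x_{2^e+1}^2$ is not such a sum.

Now fix a sequence $(e_n)$ of type (a) or (b). On the indices where it is finite, $e_n$ is non-increasing and $e_n+n$ is non-decreasing. Let $r$ be its largest finite entry. With independent variables $x_{ij}$, put

$$K=\mathbb Q(x_{ij}: i\ge1,\ 1\le j\le2^r),\qquad w_i=\sum_{j}x_{ij}^2 .$$

Call a form over an extension $E$ of $K$ *forbidden* if it is

$$2^{e_j}\times\langle\!\langle a_1,\dots,a_j\rangle\!\rangle,$$

where $j\ge1$, $a_i\in E^\times$, and $a_1$ is a sum of squares in $E$. For type (a), we also call $2^{e_0}\times\langle1\rangle$ forbidden, with index $j=0$. A forbidden form of index $j$ is a Pfister form of dimension $2^{e_j+j}\ge2$.

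We construct countable fields $K=F_0\subseteq F_1\subseteq\cdots$. At step $s$, choose a forbidden form $\theta_s$ over $F_s$. Put $F_{s+1}=F_s(\theta_s)$ if $\theta_s$ is anisotropic, and $F_{s+1}=F_s$ otherwise. By a diagonal enumeration, we arrange that every forbidden form over every $F_s$ is chosen at some step.

Let $F=\bigcup F_s$. A forbidden form over $F$ is already forbidden over some $F_s$, so it is hyperbolic over $F$. For $j\ge1$ we have $T^{[j]}\subseteq TI^{j-1}$. By (F2) it follows that

$$2^{e_j}T^{[j]}=0\ \text{ in }W(F)\quad\text{whenever }e_j<\infty.\tag{6}$$

For type (a), the field $F$ is therefore nonreal.

For type (b), we show by induction that every $F_s$ is real. The field $K$ is real. If $F_s$ is real, then $\theta_s$ is isotropic over a real closure of $F_s$, because it contains $\langle1,-a_1\rangle$. By (F5), $F_{s+1}$ embeds in a purely transcendental extension of that real closure. Hence $F$ is real.

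It remains to show that the bounds (6) are sharp.

**Claim.** *If $0<e_n<\infty$, there is an extension $M/F$ in which $w_i$ is a square for all $i>n$, and over which $\langle\!\langle w_1,\dots,w_n\rangle\!\rangle$ has additive order exactly $2^{e_n}$.*

*Proof.* Choose a field $E$ of characteristic 0 and level $2^{e_n-1}$, and regard the $x_{ij}$ as independent variables over $E$. The form $2^r\times\langle1\rangle$ is isotropic over $E$. So for each $i$ there is an invertible $E$-linear change of variables after which

$$w_i=y_{i1}y_{i2}+Q(y_{i3},\dots,y_{i,2^r})$$

for some quadratic form $Q$. Solving for $y_{i1}$ shows that the $w_i$, together with the $y_{ij}$ for $j\ge2$, are algebraically independent generators of $E(x_{ij})$ over $E$. Therefore

$$M_0=E(x_{ij})\big(\sqrt{w_i}:i>n\big)$$

contains $K$ and is purely transcendental over $E(w_1,\dots,w_n)$. We have $2^{e_n}=0$ in $W(M_0)$. By (F4), the Pfister form

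$$\rho=2^{e_n-1}\times\langle\!\langle w_1,\dots,w_n\rangle\!\rangle$$

is anisotropic over $M_0$.

We now build fields $M_0\subseteq M_1\subseteq\cdots$ with compatible embeddings $F_s\subseteq M_s$, keeping $\rho$ anisotropic. If $F_{s+1}=F_s$, take $M_{s+1}=M_s$. Otherwise let $j$ be the index of $\theta_s$. There are two cases.

- Suppose $\theta_s$ is isotropic over $M_s$. By (F5), $F_{s+1}$ embeds over $F_s$ in a purely transcendental extension $M_{s+1}$ of $M_s$. The form $\rho$ stays anisotropic by (F4).
- Suppose $\theta_s$ is anisotropic over $M_s$. Since $2^{e_n}=0$ in $W(M_s)$, we must have $e_j<e_n$. Hence $j>n$, and so $e_j+j\ge e_n+n$. Thus $\dim\theta_s\ge2\dim\rho$. By (F5), $\rho$ stays anisotropic over $M_{s+1}=M_s(\theta_s)$.

The field $M=\bigcup M_s$ has the required properties. ∎

The form $\langle\!\langle w_1,\dots,w_n\rangle\!\rangle$ lies in $T^n\subseteq T^{[n]}$. So the Claim and (6) show that $F$ has profile $(e_n)$.

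### A single form suffices

Let $d$ be the least index with $\mu_d=0$, and put

$$\varphi=\sum_{i=1}^{d-1}\langle\!\langle w_i\rangle\!\rangle\in T.$$

Let $f=\sum c_jq_j\in\mathbb Z[X]$ lie outside $A_t(F)$. We show that $f(\varphi)\ne0$. Take the least $n$ with $2^{e_n}\nmid n!\,c_n$. Then $n\le d-1$ and $e_n>0$.

If $e_n=\infty$, then $n=0$ and $F$ is real. In this case $f(\varphi)$ has signature $c_0\ne0$.

Otherwise take $M$ as in the Claim, so that $\varphi_M=\sum_{i\le n}\langle\!\langle w_i\rangle\!\rangle$. In formula (3), the terms with $|S|<n$ vanish by (6) and the minimality of $n$. Hence

$$f(\varphi)_M=n!\,c_n\langle\!\langle w_1,\dots,w_n\rangle\!\rangle\ne0 .$$

So the annihilating ideal of $\varphi$ is exactly $A_t(F)$.

### Counting

Let the level be $2^{r-1}$. By Theorem A, the ideal $A(F)$ and the sequence $(\mu_n)$ determine each other. By what we have proved, the sequences that occur are exactly those given by

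$$\mu_0=r,\qquad \mu_n=(\mu_{n-1}-v(n)-\varepsilon_n)_+,\qquad\varepsilon_n\in\{0,1\}.$$

Indeed, any choice of the $\varepsilon_n$ is realized by the profile $e_n=(r-\varepsilon_1-\dots-\varepsilon_n)_+$.

The initial segments of these sequences, stopped at their first zero, form a finite rooted tree with $C(r)$ leaves. An inner vertex $(\mu_0,\dots,\mu_{n-1})$ has two children if $\mu_{n-1}>v(n)$, and one child otherwise. So the vertices with two children correspond bijectively to the tuples $(\varepsilon_1,\dots,\varepsilon_{n-1})$, $n\geq1$, with

$$\varepsilon_1+\dots+\varepsilon_{n-1}+v(n!)\le r-1.$$

The number of leaves is one more than the number of such vertices. This is the stated formula for $C(r)$.

For the asymptotics, let $\mathrm{Fib}_s$ denote the Fibonacci numbers. We use

$$\sum_{a+i\le s}\binom ai=\mathrm{Fib}_{s+3}-1,\qquad n-1-\log_2n\le v(n!)\le n-1.$$

Only indices $n<2r$ contribute to $C(r)$, because $v(n!)\ge\lfloor n/2\rfloor$. Hence

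$$\mathrm{Fib}_{r+2}\le C(r)\le \mathrm{Fib}_{r+3+\lfloor\log_2r\rfloor}.$$

This completes the proof of Theorem B. ∎

**Example 5.1.** Let $r\ge2$ and let $k$ be as in Corollary 4.1, so that $k\ge2$. Let $F$ be the real field constructed above with $e_n=r$ for $1\le n\le k$ and $e_n=r-1$ for $n>k$. Put $F'=F((t_1))\cdots((t_{k-1}))$.

By (F4), $T(F')=T(F)\,W(F')$. Hence $2^rT(F')=0$. Since $2k-1\ge k+1$, we also have $2^{r-1}T(F')^{2k-1}=0$, so De Wannemacker's hypothesis fails for $F'$. However,

$$2^{r-1}\langle\!\langle w_1,\dots,w_k,t_1,\dots,t_{k-1}\rangle\!\rangle\ne0 .$$

So his conclusion holds for $F'$, by Corollary 4.1.

## 6. Proof of Theorem D

Put $h=2^m$, $d=2k+1$ and $P=X\prod_{j=1}^k(X^2-h^2j^2)$. Let $\varphi\in I^m$ be a form of dimension at most $N=hy$. We first prove that

$$\beta_k:=\frac{y\prod_{j=1}^k(y^2+j^2)}{(2k+1)!}<1\quad\Longrightarrow\quad P(\varphi)=0.\tag{7}$$

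We do this by writing $P(\varphi)$ as $d!$ times a form in $I^{md}$ whose dimension is less than $2^{md}$.

Let $G=F^\times/F^{\times2}$. Write $x\mapsto\bar x$ for the ring homomorphism $\mathbb Z[G]\to W$ sending $[a]$ to $\langle a\rangle$. Let $\Delta$ be the augmentation ideal of $\mathbb Z[G]$. For $x\in\mathbb Q[G]$ put

$$\Gamma(x)=(1+ht)^{x/h}=\sum_{j\ge0}\binom{x/h}{j}h^jt^j\in\mathbb Q[G][[t]].$$

Then $\Gamma(x+x')=\Gamma(x)\Gamma(x')$. If $p^2=bp$ with $b\in\mathbb Q^\times$, then $p/b$ is idempotent, so

$$\Gamma(p)=1+\frac pb\big((1+ht)^{b/h}-1\big).\tag{8}$$

**Step 1: $\Gamma(x)\in\mathbb Z[G][[t]]$ for $x\in\Delta$.** We have $\sqrt{1+4s}\in1+2s\,\mathbb Z[[s]]$. So for $i\geq1$, the square root maps $1+2^{i+1}t\,\mathbb Z[[t]]$ into $1+2^it\,\mathbb Z[[t]]$. Applying this $m-1$ times gives

$$u:=\tfrac12\big((1+ht)^{2/h}-1\big)\in t\,\mathbb Z[[t]].$$

By (8), $\Gamma(1-[a])=1+(1-[a])u$, which is a unit of $\mathbb Z[G][[t]]$. The elements $1-[a]$ generate the group $\Delta$, so Step 1 follows.

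**Step 2: for $x\in\Delta$, the series $\overline{\Gamma(x)}\in W[[t]]$ depends only on $\bar x$.** It suffices to show that $\bar x=0$ implies $\overline{\Gamma(x)}=1$. Write

$$x=\sum_{i=1}^s(1-[a_i])-\sum_{i=1}^s(1-[b_i]).$$

If $\bar x=0$, then $\langle a_1,\dots,a_s\rangle\cong\langle b_1,\dots,b_s\rangle$. The product

$$(1+\langle\!\langle a\rangle\!\rangle u)(1+\langle\!\langle b\rangle\!\rangle u)=1+(2-\langle a,b\rangle)u+(1-\langle a,b\rangle+\langle ab\rangle)u^2$$

depends only on the isometry class of $\langle a,b\rangle$. By (F7),

$$\prod_i(1+\langle\!\langle a_i\rangle\!\rangle u)=\prod_i(1+\langle\!\langle b_i\rangle\!\rangle u),$$

so $\overline{\Gamma(x)}=1$.

**Step 3: an element of $I^{md}$.** Write $\varphi=\langle a_1,-b_1,\dots,a_s,-b_s\rangle$ with $2s\le N$. Put $x=\sum_i([a_i]-[b_i])\in\Delta$, so that $\bar x=\varphi$.

We can also write $\varphi=\sum\pm\pi_i$ with $m$-fold Pfister forms $\pi_i$. Each $\pi_i$ lifts to a product $p_i$ of $m$ elements of the form $1-[a]$. Then $p_i^2=hp_i$, so (8) gives $\Gamma(p_i)=1+p_it$. By Step 2,

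$$(1+ht)^k\,\overline{\Gamma(x)}=(1+ht)^k\prod_i(1+\pi_it)^{\pm1}.$$

Since $h$ and the $\pi_i$ lie in $I^m$, the coefficient of $t^d$ in this series lies in $I^{md}$.

On the other hand, the coefficient of $t^d$ in $(1+ht)^k\,\Gamma(x)=\Gamma(x+hk)$ is

$$z=h^d\binom{x/h+k}{d}=\frac{P(x)}{d!}.$$

Therefore $z\in\mathbb Z[G]$ by Step 1, and $\bar z\in I^{md}$.

**Step 4: the dimension bound.** The norm $\|\sum n_gg\|=\sum|n_g|$ on $\mathbb Q[G]$ is submultiplicative, and $\|x\|\le N$. Hence

$$\|z\|\le\frac{N\prod_{j=1}^k(N^2+h^2j^2)}{d!}=2^{md}\beta_k .$$

The class $\bar z$ is represented by a form of dimension $\|z\|$. If $\beta_k<1$, then $\bar z=0$ by (F6), and so $P(\varphi)=d!\,\bar z=0$. This proves (7).

**Step 5: the numerical estimate.** The even function $H(t)=\cosh\big(2y\arcsin(t/2)\big)$ is analytic for $|t|<2$. It satisfies

$$(4-t^2)H''-tH'=4y^2H,\qquad H(0)=1.$$

Writing $H=\sum\alpha_it^{2i}$, we obtain

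$$\alpha_{i+1}=\frac{y^2+i^2}{(2i+1)(2i+2)}\,\alpha_i .$$

Hence $H'(t)/y=\sum_i\beta_it^{2i+1}$. With $t=2\sin\theta$ and $|\theta|<\pi/2$, this becomes

$$\sum_{i\ge0}\beta_i(2\sin\theta)^{2i+1}=\frac{\sinh(2y\theta)}{\cos\theta}.$$

Take $\theta=\pi/3$. All terms on the left are positive, so

$$\beta_k\,3^{d/2}\le 2\sinh(2\pi y/3)<\exp(2\pi y/3).$$

Thus $\beta_k<1$ whenever $d\ge\frac{4\pi}{3\ln 3}\,y$. Since $\frac{4\pi}{3\ln3}<3.82$, this proves the first assertion of Theorem D. Taking the least odd $d\ge3.82\,y$ gives the upper bound for $\delta$.

For the lower bound, take $F=\mathbb R$. The integers $2^mj$ with $|j|\le y$ are classes of forms of dimension at most $N$ in $I^m(\mathbb R)=2^m\mathbb Z$. An annihilating polynomial therefore has at least $2\lfloor y\rfloor+1$ roots. ∎
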